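\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{Gr\"obner }
\newcommand{\lm}{\mathrm{lm}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\NF}{\mathrm{NF}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newenvironment{proof}{\noindent{\bf Proof}\ \ }{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\title{\bf Minimal Involutive Bases\\ for Arbitrary Divisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that computes an involutive basis of least cardinality for every involutive division and every admissible ordering, provided that a finite involutive basis exists. Its output is the minimal involutive basis whenever there is one. The division need not be constructive, continuous or noetherian. For an output of $N$ polynomials in $n$ variables, the algorithm evaluates the division on fewer than $(en)^N$ monomial sets. We prove that $(n/17)^{N/2}-1$ evaluations can be necessary, so the worst case is $n^{\Theta(N)}$. For a class of divisions strictly larger than the constructive one, $N$ evaluations suffice. We also show that the algorithm of Gerdt and Blinkov can fail to return the minimal Janet basis. We replace it by a completion procedure that is valid for this larger class and for all orderings.
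\end{abstract}

\section{Introduction}

An involutive basis is a \Gr basis in which every element may be multiplied only by its own multiplicative variables, and in which these restricted multiples still produce each leading monomial of the ideal exactly once. The idea comes from Janet's work on partial differential equations~\cite{Janet} and was brought into commutative algebra by Zharkov and Blinkov~\cite{ZB}. Gerdt and Blinkov~\cite{GB1} gave axioms for the rule that selects the multiplicative variables, called an involutive division. A related framework is due to Apel~\cite{Apel}.

An ideal usually has many involutive bases. In~\cite{GB2} a basis is called minimal if its leading monomials occur in every other basis. The main result of that paper, Theorem~5.7, concerns constructive divisions, which by definition are also continuous. It asserts that a certain completion algorithm computes the minimal basis, when this is finite, if the ordering is degree compatible or the division is noetherian.

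Gerdt~\cite{G1} later allowed the ordering that selects prolongations to differ from the one that selects leading terms, and in~\cite{G2} he relaxed the selection and displacement rules. Seiler~\cite{Seiler} extended the theory to algebras of solvable type. Procedures that trim a given basis to the minimal one appear in~\cite{GHA} and, for Janet division, in~\cite{HOS}. All the algorithms for minimal bases known to us rely on constructivity. Yet Semenov~\cite{Sem1,Sem2} found natural divisions, close to that of Janet, which are continuous and not constructive.

In this paper we remove all hypotheses on the division and on the ordering, and we determine the cost of doing so. A minimal basis need not exist in this generality, so we look for a basis of least cardinality. It coincides with the minimal basis whenever the latter exists. One could find it by testing all finite monomial sets in turn; our contribution is to find it at nearly optimal cost. We show that, in lexicographic order, each new element of a basis is either forced by its predecessors or equal to one of them times a variable. This gives a search through fewer than $(en)^N$ sets, where $N$ is the size of the output and $n$ is the number of variables. A lower bound $(n/17)^{N/2}-1$ shows that, as $n$ grows, the exponent cannot be improved by more than a factor of two. Exponentially many evaluations are needed even for continuous noetherian divisions in three variables.

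The constructive case also needs attention. We show by an example that Theorem~5.7 of~\cite{GB2} is false as stated, already for Janet division. We prove a corrected version for a modified completion algorithm. It holds for every admissible ordering and under a weaker condition than constructivity, which does not include continuity.

Section 2 fixes the terminology. Section 3 presents the divisions that mark the limits of our results. Section 4 solves the monomial problem and proves the lower bounds. Polynomial ideals are treated in Section 5, which ends with the main result, Theorem~\ref{th_main}. Section 6 lists what remains open.

\section{Background on Involutive Divisions}

Let $\M$ be the set of monomials of $\R=K[x_1,\ldots,x_n]$, where $K$ is a field with effective arithmetic. For a set $X$ of variables, $\gen{X}$ denotes the monoid of monomials in these variables. Leading monomials $\lm(f)$ refer to an arbitrary admissible ordering $\succ$. The symbol $<$ denotes the lexicographic ordering with $x_1>\cdots>x_n$, which need not agree with $\succ$. Ideals are nonzero, and a monomial ideal is identified with the set of its monomials.

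\begin{definition}{\em \cite{GB1} An {\em involutive division} $L$ assigns to each finite set $U\subset\M$ and each $u\in U$ a set $M_L(u,U)$ of {\em multiplicative} variables. With $L(u,U)=\gen{M_L(u,U)}$, the following must hold for $u,v\in U$:
\begin{itemize}
\item[(b)] if $uL(u,U)$ meets $vL(v,U)$, then $u\in vL(v,U)$ or $v\in uL(u,U)$;
\item[(c)] if $v\in uL(u,U)$, then $L(v,U)\subseteq L(u,U)$;
\item[(d)] if $u\in V\subseteq U$, then $L(u,U)\subseteq L(u,V)$.
\end{itemize}
We call $uL(u,U)$ the {\em cone} of $u$, and $u$ an {\em $L$-divisor} in $U$ of the monomials in this cone. A product $ux$ with a variable $x\notin M_L(u,U)$ is a {\em non-multiplicative prolongation}.}
\end{definition}

The labels are those of~\cite{GB1,GB2}. Their condition (a) is automatic here, and we use it in the form
\begin{equation}\label{convex}
u\mid v,\quad v\mid w,\quad w\in u\gen{X}\quad\Longrightarrow\quad v\in u\gen{X}.
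\end{equation}
Conditions (b) and (c) hold trivially for a set whose cones are pairwise disjoint.

\begin{definition}{\em Put $C(U)=\bigcup_{u\in U}u\M$ and $C_L(U)=\bigcup_{u\in U}uL(u,U)$. An {\em obstruction} of $U$ is an element of $C(U)\setminus C_L(U)$. It is {\em minimal} if none of its proper divisors is an obstruction. The set $U$ is {\em involutive} if it has no obstruction, and {\em $L$-autoreduced} if its cones are pairwise disjoint.

An {\em $L$-basis} of a monomial ideal $J$ is a finite, involutive, $L$-autoreduced set $B$ with $C(B)=J$. It is {\em minimal} if it is contained in every $L$-basis of $J$. It is {\em smallest} if no $L$-basis of $J$ has fewer elements.}
\end{definition}

Every $L$-basis contains the minimal generators of $J$. A minimal basis, if it exists, is the only smallest basis.

\begin{definition}{\em \cite{GB1,GB2} A division $L$ is
\begin{itemize}
\item {\em globally defined} if $M_L(u,U)$ does not depend on $U$;
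\item {\em noetherian} if every finite $U$ lies in a finite involutive set $\tilde U$ with $C(\tilde U)=C(U)$;
\item {\em continuous} if there are no repetitions in any sequence $u_1,u_2,\ldots$ in a finite set $U$ in which each $u_{i+1}$ is an $L$-divisor of a non-multiplicative prolongation of $u_i$;
\item {\em constructive} if it is continuous and satisfies
\begin{equation}\label{constr}
m\notin wL(w,U\cup\{w\})\quad\mbox{for all } w\in C_L(U)
\end{equation}
whenever $m\notin C_L(U)$ is a non-multiplicative prolongation of an element of $U$ and all such prolongations properly dividing $m$ lie in $C_L(U)$.
\end{itemize}}
\end{definition}

\begin{definition}{\em An {\em $L$-basis} of an ideal $I\subseteq\R$ is a set $G\subset I$ of monic polynomials with distinct leading monomials such that $\lm(G)$ is an $L$-basis of $\lm(I)$ and no other monomial of any $g\in G$ lies in $\lm(I)$. It is {\em minimal} or {\em smallest} if $\lm(G)$ is.}
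\end{definition}

Let $\NF(u,I)$ be the normal form of $u$ modulo a \Gr basis of $I$. It is the only polynomial congruent to $u$ modulo $I$ that has no monomial in $\lm(I)$. Hence
\begin{equation}\label{lift}
B\ \longmapsto\ \{\,u-\NF(u,I)\mid u\in B\,\}
\end{equation}
is a bijection from the $L$-bases of $\lm(I)$ to the $L$-bases of $I$.

If $G$ is a finite polynomial set with distinct leading monomials and $\lm(G)$ is $L$-autoreduced, then $\NF_L(p,G)$ denotes the involutive normal form of $p$. It is obtained by repeatedly cancelling the highest term that lies in a cone, using the element of $G$ to which that cone belongs.

An algorithm for arbitrary divisions receives $L$ as a subroutine. One {\em call} of $L$ takes a finite set $U$ and returns $M_L(u,U)$ for all $u\in U$.

\section{Examples of Divisions}

We begin with a small variation of Thomas division.

\begin{example}\label{ex_thomas}{\em Division $T_H$. Fix $H\in\M$ and put $\ell=\lcm(U\cup\{H\})$. A variable is multiplicative for $u\in U$ if it has the same degree in $u$ and in $\ell$. Thomas division is $T_1$.}
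\end{example}

Condition (d) is clear. The only possible $T_H$-divisor of a monomial $w$ is $\gcd(w,\ell)$, and it is a $T_H$-divisor if it belongs to $U$. So the cones are disjoint. The only possible $T_H$-divisor of a non-multiplicative prolongation is that prolongation itself, so $T_H$ is continuous. Finally, the divisors of $\ell$ in $C(U)$ form an involutive set. Therefore every division whose multiplicative sets contain those of $T_H$ is noetherian.

\begin{example}{\em Janet division $J$ and reversed Janet division $J'$. For each pair $v>u$ in $U$, consider the variables that have larger degree in $v$ than in $u$. Janet division makes the first of them non-multiplicative for $u$, and $J'$ makes the last of them non-multiplicative. All variables not excluded in this way are multiplicative.}
\end{example}

Both belong to the family of pairwise divisions generated by an ordering and a permutation of the variables~\cite{Sem1,Sem2,GB3}. The next statement shows that the existence of minimal bases cannot be extended beyond constructive divisions in general.

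\begin{proposition}\label{pr_nomin}
The division $J'$ is noetherian and continuous. For $x>y>z$, the ideal $(xy^2,xz^2,yz)$ has no minimal $J'$-basis.
\end{proposition}

\begin{proof}
If $v>u$, then the cone of $u$ contains no multiple of $v$. Hence the cones are disjoint, and a $J'$-divisor of a non-multiplicative prolongation of $u$ is larger than $u$. Condition (d) is clear, and Thomas multiplicative variables are $J'$-multiplicative. This proves the first assertion.

Let $W=\{xy^2,xz^2,y^2z^2,y^2z,yz^2,yz\}$, $B_1=W\cup\{xyz^2\}$ and $B_2=W\cup\{xyz\}$. The multiplicative variables are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
 & $xy^2$ & $xyz^2$ & $xyz$ & $xz^2$ & $y^2z^2$ & $y^2z$ & $yz^2$ & $yz$\\ \hline
$B_1$ & $x,y,z$ & $x,z$ & & $x,z$ & $y,z$ & $y$ & $z$ & $x$\\
$B_2$ & $x,y,z$ & & $x,z$ & $x,z$ & $y,z$ & $y$ & $z$ & none\\ \hline
\end{tabular}
\end{center}
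Sorting the monomials of the ideal by $y$-degree $0$, $1$ or at least $2$, one sees that $B_1$ and $B_2$ are bases. A minimal basis would be a subset of $W$ containing the three generators. The divisors of $xyz^2$ in $W$ are $xz^2$, $yz^2$ and $yz$. The generators alone make $y$, $x$ and $z$, respectively, non-multiplicative for them. So $xyz^2$ would be an obstruction.
\end{proof}

The last example hides a matching of a large graph inside a division. It will give the lower bounds.

\begin{example}\label{ex_match}{\em Matching divisions. Let $D,h\ge1$ and $n\ge 2D+1$. Denote $2D+1$ of the variables by $p_1,q_1,\ldots,p_D,q_D,z$, and put $H=z^{h-1}\prod_i p_iq_i$. A {\em cell} is a monomial
\[
c=z^jc_1\cdots c_D,\qquad 0\le j<h,\quad c_i\in\{1,\ p_i,\ p_iq_i\}.
\]
There are $N=h3^D$ cells. Let $Y(c)$ consist of the $p_i$ with $c_i\ne1$, the $q_i$ with $c_i\neq p_i$, the variable $z$ if $j=h-1$, and the remaining $n-2D-1$ variables. The {\em regions} $c\gen{Y(c)}$ partition $\M$.

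Define a graph $\Gamma$ on the cells. Whenever $c_i=1$, an edge joins the lower end $c$ to the upper end $cp_iq_i$. The {\em marker} of this edge is the monomial $cq_i$; it is not a cell, and it determines the edge. Let $\mu$ be a matching of $\Gamma$, not necessarily perfect. Form $B_\mu$ from the set of all cells by replacing the upper end of each edge of $\mu$ by the marker of that edge. The sets $B_\mu$ are distinct, and each consists of $N$ divisors of $H$.

If $U$ is contained in some $B_\mu$, put, for its cells $c$ and its markers $cq_i$,
\begin{equation}\label{special}
M(c,U)=Y(c)\setminus\{q_i\mid c_i=1,\ cq_i\in U\},\qquad M(cq_i,U)=Y(c)\cup\{p_i\}.
\end{equation}
These sets depend only on $U$. The rule $L_*$ uses (\ref{special}) on the proper subsets of all the sets $B_\nu$, and uses $T_H$ on all other sets. The rule $L_\mu$ uses (\ref{special}) on $B_\mu$ and agrees with $L_*$ elsewhere.}
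\end{example}

\begin{proposition}\label{pr_match}
Each $L_\mu$ is a noetherian involutive division, and $B_\mu$ is the minimal $L_\mu$-basis of the unit ideal. If $D=1$, then $L_\mu$ is continuous.
\end{proposition}

\begin{proof}
Call a set {\em special} if $L_\mu$ uses (\ref{special}) on it. Let $U\subseteq B_\nu$ be special. The cone of a marker $cq_i$ is the union of the region of $cp_iq_i$ and the set of multiples of $q_i$ in the region of $c$. The cone of a cell $c$ is its whole region, unless a marker $cq_i$ is in $U$, in which case it is the rest of that region. Since $\nu$ is a matching, the cones are disjoint.

The multiplicative sets (\ref{special}) shrink as $U$ grows, and they contain those of $T_H$. Subsets of special sets are special. Hence (d) holds, and $L_\mu$ is a noetherian division.

By the description above, the cones of $B_\mu$ cover $\M$. Those of a proper subset of any $B_\nu$ do not: a missing cell is itself uncovered, and a missing marker leaves the upper end of its edge uncovered. So $B_\mu$ is the only special basis of the unit ideal. Any other basis is governed by $T_H$. It therefore contains all divisors of $H$, and in particular $B_\mu$.

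Let $D=1$ and omit the index of $p,q$. Since $T_H$ is continuous, it remains to consider special sets. Passing to the $L_\mu$-divisor of a non-multiplicative prolongation by $z$ raises the $z$-degree. For a prolongation by $p$ or $q$ it preserves the $z$-degree $j$ and moves strictly forward in the list $z^j$, $z^jp$, $z^jq$, $z^jpq$. So no repetition is possible.
\end{proof}

\section{Minimal Bases of Monomial Ideals}

In this section $J$ is a monomial ideal and $U_0$ is its minimal generating set. We first record that completeness can be tested without continuity.

\begin{proposition}\label{pr_lowest}
Suppose that the sets $u\gen{X_u}$, $u\in U$, are pairwise disjoint, and that all exponents in $U$ are at most $d$. In time polynomial in $n$, $|U|$ and $d$ one can find the $<$-lowest monomial of $C(U)$ outside these sets, or decide that there is none. Its exponents are at most $d+1$.
\end{proposition}

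\begin{proof}
Lowering an exponent greater than $d+1$ to $d+1$ affects membership neither in $C(U)$ nor in any $u\gen{X_u}$. So we may work with exponents at most $d+1$. Fix $g\in U$ and the first few exponents. The multiples of $g$ with these first exponents form a box, and so does the intersection of this box with each $u\gen{X_u}$. By disjointness, subtracting the sizes of these intersections gives the number of uncovered monomials in the box. Trying all $g$, we can decide whether given first exponents extend to an uncovered monomial. The lowest one is then found one exponent at a time.
\end{proof}

A subset of an $L$-basis need not be $L$-autoreduced, because cones grow when elements are removed. The following modification restores disjointness for the subsets that we need.

\begin{definition}{\em For $u\in U$ put $X(u,U)=\{x\in M_L(u,U)\mid ux\notin U\}$. The {\em reduced cone} of $u$ is $Z(u,U)=u\gen{X(u,U)}$. Let $m(U)$ be the $<$-lowest monomial of $C(U)$ that lies in no reduced cone, and let $m(U)=\infty$ if there is none.}
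\end{definition}

\begin{proposition}\label{pr_key}
Let $L$ be any involutive division and $B$ an $L$-basis of $J$. Let $w_1<\cdots<w_s$ be the elements of $B\setminus U_0$, and let $U=U_0\cup\{w_1,\ldots,w_{j-1}\}$, where $1\le j\le s$. Then:
\begin{itemize}
\item[(i)] the reduced cones of $U$ are pairwise disjoint;
\item[(ii)] either $w_j=m(U)$, or $w_j<m(U)$ and $w_j=tx$ with $t\in U$ and $x\in X(t,U)$.
\end{itemize}
\end{proposition}

\begin{proof}
An element of $B$ that divides an element of $U$ belongs to $U$. If $u\in U$ and $x\in M_L(u,B)$, then $x\in M_L(u,U)$ by (d), and $ux\notin B$ because $B$ is $L$-autoreduced. Hence
\begin{equation}\label{incl}
uL(u,B)\subseteq Z(u,U)\subseteq uL(u,U)\qquad(u\in U).
\end{equation}

(i) Suppose that $Z(u,U)$ meets $Z(v,U)$ with $u\neq v$. By (b) we may assume $u\mid v$, and then $v\in Z(u,U)$ by (\ref{convex}). Since $v\notin uL(u,B)$, some variable $x$ dividing $v/u$ lies outside $M_L(u,B)$. It lies in $X(u,U)$, so $ux\notin U$.

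Let $t$ be the $L$-divisor of $ux$ in $B$. Then $t\ne u$. Also $t\mid v$, so $t\in U$, and hence $t\neq ux$. By (\ref{incl}), $ux$ lies in both $uL(u,U)$ and $tL(t,U)$, so (b) gives $u\mid t$ or $t\mid u$. The first is impossible, because $t$ divides $ux$ and differs from $u$ and $ux$. The second gives $u\in tL(t,B)$ by (\ref{convex}), whereas $B$ is $L$-autoreduced.

(ii) If a monomial of $J$ is lower than $w_j$, then its $L$-divisor in $B$ belongs to $U$. By (\ref{incl}) the monomial lies in a reduced cone. Thus $w_j\le m(U)$.

Suppose $w_j<m(U)$, so that $w_j\in Z(t,U)$ for some $t\in U$. Since $w_j\notin tL(t,B)$, some variable $x$ dividing $w_j/t$ lies outside $M_L(t,B)$. We have $x\in X(t,U)$. Let $t'\neq t$ be the $L$-divisor of $tx$ in $B$. If $t'\in U$, then $tx\in Z(t,U)\cap Z(t',U)$, contrary to (i). So $t'\in B\setminus U$, and $t'\ge w_j$. As $t'\mid tx\mid w_j$, we obtain $t'=tx=w_j$.
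\end{proof}

This suggests the following set $S(U)$ of candidates for the next element after $U\supseteq U_0$. If two reduced cones of $U$ meet, let $S(U)=\emptyset$. Otherwise take $m(U)$, if it is finite, and all products $tx<m(U)$ with $t\in U$ and $x\in X(t,U)$. Let $S(U)$ consist of those among them that exceed every element of $U\setminus U_0$.

\begin{tabbing}
\quad\=00\quad\=\qquad\=\qquad\=\kill
\>Algorithm {\bf SmallestMonomialBasis:}\\[1mm]
\>{\bf Input:} $U_0$, the minimal generating set of $J$\\
\>{\bf Output:} a smallest $L$-basis of $J$\\
\>1\>$\mathcal U:=\{U_0\}$\\
\>2\>{\bf while} no member of $\mathcal U$ is an $L$-basis {\bf do}\\
\>3\>\>$\mathcal U:=\{\,U\cup\{w\}\mid U\in\mathcal U,\ w\in S(U)\,\}$\\
\>4\>{\bf return} the first $L$-basis in $\mathcal U$
\end{tabbing}

In line 4 the sets are written as increasing lists and compared lexicographically.

\begin{theorem}\label{th_mon}
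For every involutive division $L$, the algorithm terminates if and only if $J$ has an $L$-basis, and it then returns a smallest one. If the output has $N$ elements, fewer than $(en)^N$ calls of $L$ are made. The remaining work is at most $(en)^N$ times a polynomial in $n$, $N$ and the largest exponent in $U_0$.
\end{theorem}

\begin{proof}
{\em Correctness and termination.} Put $r=|U_0|$. For $k\ge r$, let $\mathcal U_k$ be the finite family obtained from $\{U_0\}$ by applying line 3 exactly $k-r$ times. Its members have $k$ elements and generate $J$. By Proposition~\ref{pr_key}, every $L$-basis of $J$ with $k$ elements belongs to $\mathcal U_k$. So the loop stops exactly when $k$ is the least size of a basis.

{\em Cost.} We claim that $|\mathcal U_k|\le(en)^{k-1}$. Let $U\in\mathcal U_k$ be obtained by adjoining $w_1<\cdots<w_s$, where $s=k-r$, and write $U_j=U_0\cup\{w_1,\ldots,w_j\}$. List $U$ as $u_1,\ldots,u_k$, with $U_0$ first in a fixed order and $u_{r+j}=w_j$. For each $j$ with $w_j\ne m(U_{j-1})$, choose a pair $(i,x)$ such that $i<r+j$ and $w_j=u_ix$. Let $\Sigma$ be the set of chosen pairs.

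The set $\Sigma$ determines $U$. Indeed, suppose that $w_1,\ldots,w_{j-1}$ are known. Consider $m(U_{j-1})$ together with the products $u_ix\notin U_{j-1}$ for which $(i,x)\in\Sigma$ and $i<r+j$. Each such product is one of $w_j,\ldots,w_s$, and $m(U_{j-1})\ge w_j$. Moreover, $w_j$ occurs among the monomials considered. So $w_j$ is the lowest of them.

Now $\Sigma$ has at most $k-1$ elements, chosen from $n(k-1)$ pairs. The standard estimate for binomial sums gives
\[
|\mathcal U_k|\le\sum_{i=0}^{k-1}\binom{n(k-1)}{i}\le(en)^{k-1}.
\]
Each set needs one call, and $\sum_{k=1}^{N}(en)^{k-1}<(en)^N$. Two cones meet exactly when both contain the least common multiple of their vertices. So Proposition~\ref{pr_lowest} lets us perform the test in line 2 and compute $S(U)$ in polynomial time. It also shows that each step raises the largest exponent by at most one.
\end{proof}

In particular, a monomial ideal has at most $(en)^{k-1}$ bases with $k$ elements, whatever the division. We next describe a class of divisions for which no search is needed.

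\begin{definition}{\em A division $L$ is {\em weakly constructive} if (\ref{constr}) holds for every finite set $U$ and every minimal obstruction $m$ of $U$.}
\end{definition}

\begin{proposition}\label{pr_weak}
Constructive divisions and globally defined divisions are weakly constructive.
\end{proposition}

\begin{proof}
Let $L$ be constructive and let $m$ be a minimal obstruction of $U$. Take $u_1\in U$ dividing $m$. Some non-multiplicative prolongation $u_1x$ divides $m$. If $u_1x\ne m$, it has an $L$-divisor $u_2$, and we repeat the step with $u_2$. By continuity this process stops, so $m$ is a non-multiplicative prolongation. The prolongations properly dividing $m$ lie in $C_L(U)$ by minimality. Hence (\ref{constr}) holds.

If $L$ is globally defined and $w\in C_L(U)$, then (c), applied to $U\cup\{w\}$, shows that the cone of $w$ lies in $C_L(U)$. So it contains no obstruction.
\end{proof}

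Section 4 of~\cite{GB1} gives a globally defined division that is not continuous. The new class is therefore strictly larger than the constructive one. The next proof adapts that of~\cite[Theorem 4.14]{GB1}.

\begin{proposition}\label{pr_greedy}
Let $L$ be weakly constructive, and let $U$ be obtained from $U_0$ by repeatedly adjoining a minimal obstruction of the current set. Then $U$ is $L$-autoreduced and is contained in every $L$-basis of $J$. Consequently, if $J$ has an $L$-basis, this process ends with the minimal one. It makes at most $N$ calls, where $N$ is the size of that basis.
\end{proposition}

\begin{proof}
Let $B\supseteq V\supseteq U_0$, where $B$ is an $L$-basis of $J$. Let $m$ be a minimal obstruction of $V$, and let $w$ be its $L$-divisor in $B$. If $w\ne m$, then $w\in C_L(V)$ by minimality, and $m\in wL(w,V\cup\{w\})$ by (d). This contradicts (\ref{constr}). So $m\in B$, and by induction $U\subseteq B$.

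Suppose that $v\in uL(u,U)$ for distinct $u,v\in U$. Then $v\notin U_0$, so $v$ was adjoined as a minimal obstruction of an earlier set $V$. Its proper divisor $u$ lies in $C_L(V)$, and $v\in uL(u,V\cup\{u\})$ by (d). This again contradicts (\ref{constr}). By (b), the set $U$ is $L$-autoreduced.

The process therefore stops, after $N-|U_0|+1$ calls, at an $L$-basis contained in all the others.
\end{proof}

The $<$-lowest obstruction is minimal, so by Proposition~\ref{pr_lowest} each step takes polynomial time. Without weak constructivity the picture changes completely, even when the minimal basis is promised to exist.

\begin{theorem}\label{th_lower}
Let $n\ge3$. Consider a deterministic algorithm that accesses the division only through calls and must return the minimal basis of the unit ideal whenever it exists.
\begin{itemize}
\item[(i)] Suppose that it is correct for all noetherian divisions. Then for every multiple $N$ of $3^{\lfloor(n-1)/2\rfloor}$ there is such a division, with a minimal basis of $N$ elements, on which it makes at least $(n/17)^{N/2}-1$ calls.
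\item[(ii)] Suppose only that it is correct for all continuous noetherian divisions. Then for every multiple $N$ of $3$ there is such a division, with a minimal basis of $N$ elements, on which it makes at least $2^{N/3}-1$ calls.
\end{itemize}
\end{theorem}

\begin{proof}
We use Example~\ref{ex_match} and Proposition~\ref{pr_match}, with $D=\lfloor(n-1)/2\rfloor$ in (i) and $D=1$ in (ii). Let $P$ be the number of matchings of $\Gamma$. Run the algorithm with the answers of $L_*$. These agree with the answers of $L_\mu$ on every set except $B_\mu$.

If the run makes at most $P-2$ calls, then two sets $B_\mu\neq B_\nu$ are never submitted. The algorithm behaves identically on $L_\mu$ and $L_\nu$, although their minimal bases differ. So the run makes at least $P-1$ calls. Some $B_\mu$ is absent from the first $P-1$ of them, and the run on $L_\mu$ begins with these same calls.

For $D=1$ the graph has $h$ disjoint edges, so $P=2^{N/3}$. This proves (ii).

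In general, $\Gamma$ is a disjoint union of cube graphs, with $h\binom Dj$ copies of the $j$-dimensional cube. By the theorem of Egorychev and Falikman~\cite{Eg,Fa}, a doubly stochastic $a\times a$ matrix has permanent at least $a!/a^a\ge e^{-a}$. For $j\ge1$ the $j$-cube is bipartite and $j$-regular, so it has at least $(j/e)^{2^{j-1}}$ perfect matchings. Thus for all $j\ge0$ it has at least $((j+1)/(2e))^{2^{j-1}}$ matchings.

Let $\xi$ be a binomial random variable with parameters $D$ and $2/3$, so that $\Pr(\xi=j)=\binom Dj2^j/3^D$. Then $\mathbb E\,\frac1{\xi+1}\le\frac3{2(D+1)}$. Jensen's inequality gives
\[
\ln P\ \ge\ \frac N2\,\mathbb E\ln\frac{\xi+1}{2e}\ \ge\ \frac N2\ln\frac{D+1}{3e}.
\]
Since $D+1\ge n/2$ and $6e<17$, we obtain (i).
\end{proof}

\section{Minimal Bases of Polynomial Ideals}

We first examine the algorithm {\bf MinimalInvolutiveBasis} of~\cite{GB2}. We read its last test as ``until $Q=\emptyset$'', as the proof given there does. The algorithm keeps a current set $G$ and a queue $Q$, and it inserts into $G$ the nonzero involutive normal forms of the elements of $Q$, lowest first. Between these steps it treats in the same way the non-multiplicative prolongations that are lower than everything in $Q$. An element leaves $G$ only when a normal form with a lower leading monomial is inserted.

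\begin{example}\label{ex_fail}{\em Take Janet division, any degree compatible ordering with $x\succ y\succ z$, and
\[
F=\{\,z,\ y^5,\ xy^4+y^3\,\}.
\]
This set is autoreduced. Since $y(xy^4+y^3)-xy^5=y^4$, it generates the ideal $(z,y^3)$, which has the Janet basis $\{z,yz,y^2z,y^3\}$.

The algorithm starts with $G=\{z\}$ and inserts $y^5$. It then inserts the prolongations $yz,y^2z,y^3z,y^4z$, followed by $xy^4+y^3$. Now $Q$ is empty and $x$ is non-multiplicative for $z$. The lowest untreated prolongation is $xz$. It has no Janet divisor, so the chain criterion does not apply, and $xz$ is inserted.

The only monomials of the ideal below $xz$ are $z$, $z^2$ and $yz$. As long as $z,yz\in\lm(G)$ and $\lm(G)$ contains no other power of $z$, the monomial $yz$ and all powers of $z$ are Janet reducible. None of them can then be the leading monomial of a normal form. By induction, nothing below $xz$ is ever inserted, and $z$, $yz$, $xz$ never leave $G$. So the algorithm cannot return the minimal Janet basis, which does not contain $xz$.}
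\end{example}

The prolongation $xz$ was caused by a polynomial that later became redundant, and the displacement rule does not remove it. We avoid this by starting the completion afresh whenever the leading ideal grows. Alternating completion with conventional autoreduction goes back to Janet; see~\cite[Section 6]{GB2}. What has to be proved is termination, since an intermediate leading ideal may have no finite basis.

If $L$ is continuous, let $\Pi(G)$ be the set of non-multiplicative prolongations $xg$ with $g\in G$. Otherwise let
\[
\Pi(G)=\Bigl\{\,\frac{\lcm(\lm(g),\lm(g'))}{\lm(g)}\,g\ \Bigm|\ g,g'\in G,\ g\ne g'\,\Bigr\}.
\]
The second choice is Buchberger's test in involutive form (compare~\cite{Apel}), and it may be used for any $L$. Below, $Autoreduce$ is the conventional autoreduction, with monic output.

\begin{tabbing}
\quad\=00\quad\=\qquad\=\qquad\=\kill
\>Algorithm {\bf RestartedCompletion:}\\[1mm]
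\>{\bf Input:} $F$, a finite polynomial set\\
\>{\bf Output:} the minimal $L$-basis of $\Id(F)$\\
\>1\>$G:=Autoreduce(F)$\\
\>2\>{\bf loop}\\
\>3\>\>{\bf if} some $p\in\Pi(G)$ has $f:=\NF_L(p,G)\ne0$, $\lm(f)\notin C(\lm(G))$\\
\>4\>\>\>{\bf then} $G:=Autoreduce(G\cup\{f\})$\\
\>5\>\>{\bf else if} $\lm(G)$ has an obstruction {\bf then}\\
\>6\>\>\>{\bf choose} one, $m$, of least degree, and $g\in G$ with $\lm(g)\mid m$\\
\>7\>\>\>$G:=G\cup\{(m/\lm(g))\,g\}$\\
\>8\>\>{\bf else return} $\{\,u-\NF_L(u,G)\mid u\in\lm(G)\,\}$
\end{tabbing}

\begin{theorem}\label{th_restart}
Let $L$ be weakly constructive and let $\succ$ be any admissible ordering. Then algorithm {\bf RestartedCompletion} terminates if and only if $I=\Id(F)$ has an $L$-basis, and it returns the minimal one.
\end{theorem}

\begin{proof}
The set $G$ always generates $I$. An obstruction of least degree is minimal, so Proposition~\ref{pr_greedy} applies between two executions of line 4. In particular, $\lm(G)$ is always $L$-autoreduced. Line 4 strictly enlarges the ideal $C(\lm(G))$, so it is executed finitely often. Let $G_0\subset G_1\subset\cdots$ be the finite or infinite sequence of values of $G$ from the last autoreduction on. Let $G_\infty$ be their union, and put $J=C(\lm(G_0))$. If the sequence is finite, ``for large $k$'' will mean for its last term.

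{\em The limit cones.} By (d), the cone of each $g\in G_\infty$ is constant for large $k$. These limit cones are disjoint, and we claim that they cover $J$. In the finite case this follows from line 5. In the infinite case the monomials $m$ chosen in line 6 are distinct, so their degrees tend to infinity. A given $w\in J$ is therefore covered for all large $k$. As it has only finitely many divisors, it lies in a limit cone.

The reduction of a fixed polynomial by means of the limit cones is finite. It thus coincides with its $L$-reduction modulo $G_k$ for large $k$, and its result has no monomial in $J$. If $p\in\Pi(G_k)$ for all large $k$, this result is zero, since otherwise line 4 would be executed again.

{\em The equality $J=\lm(I)$.} For $g\in G_\infty$ and a multiple $w$ of $\lm(g)$, write $g[w]=(w/\lm(g))g$. Let $V$ be the $K$-span of those $g[w]$ for which $w$ is in the limit cone of $g$. We show, by induction on $w$ with respect to $\succ$, that $V$ contains every $g[w]$.

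Let $g^*$ be the element whose limit cone contains $w$, and let $g\ne g^*$. For the first choice of $\Pi$, put $v=x\,\lm(g)$, where $x$ divides $w/\lm(g)$ and is non-multiplicative for $g$ in the limit. For the second choice, put $v=\lcm(\lm(g),\lm(g^*))$. In both cases $v\mid w$, and $g[v]\in\Pi(G_k)$ for large $k$. Let $g'$ be the element whose limit cone contains $v$. Since $g[v]$ reduces to zero, $g[v]-g'[v]$ is a linear combination of products $g''[v']$ with $v'\prec v$. Multiplying by $w/v$ and using the induction hypothesis, we get
\[
g[w]-g'[w]\in V.
\]
For the second choice of $\Pi$, we have $g'=g^*$ by (\ref{convex}). For the first, repeat the step with $g'$ in place of $g$. All elements encountered have leading monomials dividing $w$. Continuity, applied to $G_k$ for large $k$, excludes repetitions, so we reach $g^*$. In both cases $g[w]\in V$.

Thus $V=I$. The polynomials chosen to span $V$ have distinct leading monomials, and these make up $J$. Hence $\lm(I)=J$.

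{\em Termination and correctness.} If $I$ has an $L$-basis, then so has $J$. By Proposition~\ref{pr_greedy}, the sequence $G_k$ is finite and ends with the minimal basis of $J$ as its set of leading monomials. Conversely, if the algorithm stops, then $\lm(G)$ is an $L$-basis of $\lm(I)$. Line 8 applies the map (\ref{lift}) to it.
\end{proof}

For a general division we do not want to run the search of Section 4 on intermediate leading ideals, whose bases may be far larger than the output. We therefore compute a \Gr basis first, by Buchberger's algorithm~\cite{BW} for instance. For constructive divisions this order of steps is already mentioned in~\cite[Section 6]{GB2}.

\begin{tabbing}
\quad\=00\quad\=\qquad\=\qquad\=\kill
\>Algorithm {\bf SmallestInvolutiveBasis:}\\[1mm]
\>{\bf Input:} $F$, a finite polynomial set\\
\>{\bf Output:} a smallest $L$-basis of $\Id(F)$\\
\>1\>$G:=$ the reduced \Gr basis of $\Id(F)$\\
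\>2\>$B:=$ {\bf SmallestMonomialBasis}$(\lm(G))$\\
\>3\>{\bf return} $\{\,u-\NF(u,\Id(G))\mid u\in B\,\}$
\end{tabbing}

\begin{theorem}\label{th_main}
Let $L$ be any involutive division, $\succ$ any admissible ordering, and $F\subset\R$ a finite set generating a nonzero ideal.
\begin{itemize}
\item[(i)] Algorithm {\bf SmallestInvolutiveBasis} terminates if and only if $\Id(F)$ has a finite $L$-basis. Its output is an $L$-basis of least cardinality and depends only on $\Id(F)$, $L$ and $\succ$. It is the minimal $L$-basis whenever that exists.
\item[(ii)] If the output has $N$ elements, the algorithm uses one \Gr basis computation, $N$ normal forms and fewer than $(en)^N$ calls of $L$. For weakly constructive $L$, line 2 may be replaced by the process of Proposition~\ref{pr_greedy}, and $N$ calls suffice.
\item[(iii)] For each $n\ge3$ and infinitely many $N$, every deterministic algorithm that computes the minimal basis whenever it exists, and accesses $L$ only through calls, needs at least $(n/17)^{N/2}-1$ calls in the worst case. For continuous noetherian divisions it still needs at least $2^{N/3}-1$ calls.
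\end{itemize}
\end{theorem}

\begin{proof}
Line 1 always terminates, and $\lm(G)$ is the minimal generating set of $\lm(\Id(F))$. The bijection (\ref{lift}) preserves cardinality and minimality, and a minimal basis is the only smallest one. So (i) and (ii) follow from Theorem~\ref{th_mon} and Proposition~\ref{pr_greedy}. Part (iii) is Theorem~\ref{th_lower}, applied to $F=\{1\}$.
\end{proof}

\section{Conclusion}

Neither of the two provisos in Theorem~\ref{th_main}(i) can be removed. Proposition~\ref{pr_nomin} shows that a minimal basis may fail to exist. Also, no algorithm can always stop and report that there is no finite basis. To see this, take one variable $x$ and a Turing machine, and declare $x$ multiplicative for $x^d$ if the machine halts within $d$ steps. This is a computable, globally defined division, and the ideal $(x)$ has a finite basis exactly when the machine halts.

For fixed $n\ge3$, the worst-case number of calls is $2^{\Theta(N)}$, both for all divisions and for the continuous noetherian ones. For all divisions and large $n$, it grows with $N$ at a rate between $(n/17)^{N/2}$ and $(en)^N$. We have not determined the exact exponent of $n$ between $N/2$ and $N$. Nor do we know whether continuous divisions admit a bound $C^N$ with $C$ independent of $n$. Finally, our lower bounds use specially built divisions. They leave open the complexity of finding a smallest basis for a particular non-constructive division such as $J'$.

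\end{document}
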